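\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Periods, target waves and key nodes of self-sustained oscillations in excitable networks of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-sustained oscillations in excitable networks are usually explained by two principles found in simulations: waves leave a few center nodes along shortest paths, and the shortest loop through a center and its driver sets the period. In this paper we replace these principles by theorems for the differential equations in which they were found, the B\"ar model with saturating coupling. The time-scale ratio $\eps$ is small, the threshold and the coupling are proportional to it, and the network is any connected graph of bounded degree. Every assignment of winding numbers with enough links per pulse is realized by a periodic solution. Its period is given by a variational formula with relative error $O(\eps^{1/3})$, uniformly in the network size. Under a mild bound on diameters, nearby solutions oscillate forever, and removing nodes stops them if and only if every winding loop is cut. The shortest loop gives only an upper bound on the period, and both principles fail on an explicit 3-regular network. On large random regular networks they hold asymptotically for one-center oscillations, but many other oscillations coexist that have no small set of key nodes.
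\end{abstract}

\maketitle

\section{Introduction}

Networks of excitable nodes are standard models of neural tissue, cardiac tissue and coupled chemical reactors. Such a network can oscillate although none of its nodes can do so alone, because pulses return along loops. One would like to read the period, the wave pattern and the sensitive nodes from the topology.

Building on the method of dominant phase-advanced driving~\cite{Qian2010}, Liao \emph{et al.}~\cite{Liao} simulated networks of B\"ar nodes~\cite{Bar}. They found that most oscillations have a few center nodes, whose removal stops them, and proposed two principles:

(i) the pattern is a target wave that follows shortest paths from the centers;

(ii) the source is the shortest loop through a center and its driver, and the period is that of a ring of the same length.

\noindent Later simulations developed this picture~\cite{Mi,Qian2017} and also showed its limits. McGraw and Menzinger~\cite{McGraw} related the period to the loop length per circulating pulse. They noticed that converging inputs shorten the delays and that driving loops explain only part of the variation of the period. Danison and Perez~\cite{Danison} found periods that no single loop accounts for.

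Rigorous results on general graphs concern mainly cellular automata, where winding numbers are a classical tool~\cite{GGH,CaiGhrist}. Gravner, Lyu and Sivakoff~\cite{GLS} and Doba~\cite{Doba} showed that the firing rate of the three-state Greenberg--Hastings automaton is the largest winding number per link of a loop. In that model every link takes one time step, whatever the number of inputs and the state of recovery. For differential equations there are analytical results on chains, rings and lattices~\cite{Hupkes,WangLan,Paullet}. We know of no earlier theorem that gives the period or the key nodes of the B\"ar model on a general network.

In the present paper we prove such theorems in a singular limit of the equations of Ref.~\cite{Liao}. The resulting period law includes both recovery and converging inputs, and it shows when the two principles hold and when they fail. Section II reduces the dynamics of a node to a monotone firing rule. Section III constructs the periodic solutions and gives their periods. Section IV proves persistence, determines the key nodes and gives the counterexample. Section V treats large random networks, Sec.~VI gives extensions, and Sec.~VII concludes.

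\section{Model of Networks}

Let $\Gamma$ be a connected undirected network with $N$ nodes, adjacency matrix $M_{ij}$ and degrees at most $k$. The equations are
\begin{equation}\label{model}
\dot u_i=\frac1\eps u_i(1-u_i)(u_i-q_i)+D_u\,[h(S_i)-u_i],\qquad \dot v_i=f(u_i)-v_i ,
\end{equation}
where $q_i=(v_i+b)/a$, $S_i=\sum_jM_{ij}u_j$ and $h(S)=S/(S+K)$. Here $f=0$ on $[0,\frac13]$ and $f(u)=1-6.75u(u-1)^2$ on $[\frac13,1]$. The region $0\le u_i,v_i\le1$ is invariant.

We fix $0<a<1$ and $K,\theta,\delta>0$, and take $\eps$ small with
\[
b=a\theta\eps,\qquad D_u=\delta\eps .
\]
Put $\tau=-\ln(1-a)$, $I_m=\delta h(m)$, $\Omega_m=(I_m-\theta^2/4)^{1/2}$ and
\[
d_m=\int_0^\infty\frac{dU}{U^2-\theta U+I_m}=\frac1{\Omega_m}\Big(\frac\pi2+\arctan\frac{\theta}{2\Omega_m}\Big).
\]
We will see that $\tau$ is the duration of a pulse and $d_m$ is the delay of a rested node with $m$ simultaneous inputs. We assume that one pulse can excite a rested neighbor:
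\[
I_1>\theta^2/4,\qquad d_1<\tau .
\]
The main parameter set of Ref.~\cite{Liao} has $a=0.84$, $K=0.8$, $\theta=25/12$ and $\delta=10$. The formulas then give $d_1\approx0.96$, $d_2\approx0.80$ and $\tau\approx1.83$, so the assumption holds.

Write $\eta=\eps^{1/3}$ and $R=\tau+\ln(1/\eps)$. The positive constants $c,C$, those in $O(\cdot)$, and the required smallness of $\eps$ depend only on $a,K,\theta,\delta,k$. \emph{They never depend on the network.}

A node \emph{fires} when $u$ crosses $\sqrt\eps$ upward. To describe firing we use the angle variable of the theta neuron~\cite{EK}. Let
\[
F(\varphi,V,I)=\sin^2\varphi-(\theta+V)\sin\varphi\cos\varphi+I\cos^2\varphi\quad(0\le\varphi\le\pi/2),
\]
and $F=1$ for $\varphi\ge\pi/2$. Suppose that a node last fired a time $y\le\infty$ ago and that the pulses of its neighbors have \emph{ages} $\alpha=(\alpha_j)$. A pulse that has not yet begun has a nonpositive age. Let $m(s)$ be the number of $j$ with $\alpha_j>-s$, and solve
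\[
\varphi'(s)=F\big(\varphi,\,e^{R-y-s},\,I_{m(s)}\big),\qquad s\le0,
\]
with $\varphi=0$ until the first pulse begins. The \emph{firing function} is
\[
G(y,\alpha)=\varphi(0)-\pi/2 .
\]
It is continuous, ignores nonpositive ages, and equals $-\pi/2$ if no age is positive. It depends on $\eps$ only through $y-R$.

Fix $B\in(d_1,\tau)$. For a single input, $G(\infty,B)=B-d_1>0$. Hence there is a constant $r_0$ such that
\[
T_0=R+r_0\quad\text{satisfies}\quad g_0:=G(T_0,B)>0 .
\]

\begin{lemma}\label{mono}
$G$ is nondecreasing in $y$ and in every age. If $y\ge T_0$, all $\alpha_j\le B$ and $G(y,\alpha)\ge-1$, then
\begin{align}
G(y,(1+\mu)\alpha)&\ge G(y,\alpha)+c\mu &&(0\le\mu\le1),\label{m1}\\
G(y',\alpha)&\ge G(y,\alpha)+c(y'-y) &&(y\le y'\le T_0+1).\label{m2}
\end{align}
\end{lemma}

\pf Monotonicity holds because $F$ is nondecreasing in $I$ and nonincreasing in $V$. Let $\varphi\le\tilde\varphi$ be the two solutions compared. On $[-2B,0]$ all coefficients are bounded, so $(\tilde\varphi-\varphi)'\ge-C(\tilde\varphi-\varphi)+g$, where $g\ge0$ is the increase of $F$ at fixed $\varphi$. Thus $\tilde\varphi(0)-\varphi(0)\ge c\int g\,ds$.

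Since $\varphi(0)\ge\pi/2-1$ and $\varphi'$ is bounded, $\max_j\alpha_j\ge c$, and $\varphi$ spends a time at least $c$ in $[\frac14,\frac12]$. For (\ref{m1}), $g\ge I_1$ during a time $\mu\max_j\alpha_j$ before $\varphi$ leaves zero. For (\ref{m2}), $g\ge c(y'-y)$ while $\varphi\in[\frac14,\frac12]$. \eop

For $y\ge T_0$, let $D_m(y)\in(0,B)$ be the unique common age of $m$ inputs for which $G=0$. It is continuous and nonincreasing in $y$, and $D_m(y)\to d_m$ as $y\to\infty$. The next lemma connects $G$ with Eq.~(\ref{model}).

\begin{lemma}\label{node}
There are constants $C_0,C_1$ with the following properties. Consider one node with a measurable input $0\le S(t)\le k$, started at $u(0)=\sqrt\eps$, $0\le v(0)\le\eps^{3/4}$.

(a) The node does not fire in $(0,3\tau]$, and
\begin{equation}\label{shape}
u\ge1-\sqrt\eps\ \text{ on }[C_1\eta,\tau-C_1\eta],\qquad u\le\sqrt\eps\ \text{ on }[\tau+C_1\eta,3\tau].
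\end{equation}

(b) Let $s_j\in[T_0-B,\infty]$ and $s=\min_js_j$. Suppose that on $[3\tau,s+B]$ the input is a sum of at most $k$ terms $u_j\in[0,1]$, with $u_j\le\sqrt\eps$ before $s_j$ and $u_j\ge1-\sqrt\eps$ after $s_j+C_1\eta$. Let $t^*$ be the next firing time, and put
\[
E(t)=\arctan(u/\eps)-\arctan\eps^{-1/2}\ \ (t\le t^*),\qquad E(t)=t-t^*\ \ (t\ge t^*).
\]
Then
\begin{equation}\label{EG}
\big|E(t)-G\big(t,(t-s_j)_j\big)\big|<C_0\eta\qquad(3\tau\le t\le s+B).
\end{equation}
Moreover $u=O(\eps^{3/2})$ on $[3\tau,s]$ and $v=O(\eps)$ on $[T_0-B,t^*]$. If $s<\infty$, then $s<t^*<s+B$ and the crossing at $t^*$ is transversal.
\end{lemma}

\pf \emph{Rise.} While $q\le u/2$ and $\sqrt\eps\le u\le1-\sqrt\eps$, we have $\dot u\ge u^2(1-u)/3\eps$. So $u$ reaches $1-\sqrt\eps$ in time $O(\sqrt\eps)$. The condition $q\le u/2$ is kept, since $v$ does not grow for $u\le\frac13$ and grows by only $O(\sqrt\eps)$ afterwards.

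\emph{Plateau.} While $q\le1-\eta$, we have $\dot u>0$ at $u=1-\sqrt\eps$, so $u$ stays above this level. Hence $v=1-e^{-t}+O(\sqrt\eps)$, and $q$ reaches $1-\eta$ at time $\tau+O(\eta)$.

\emph{Fall.} Fix $u_0<1$ with $u_0>h(k)$ and $f(u_0)>a$. While $u\ge u_0$ and $v$ is near $a$, $\dot v\ge c$. Within a time $O(\eta)$, therefore, either $u$ reaches $u_0$ or $q\ge1+\eta$. In the second case $w=1-u$ obeys $\dot w\ge u_0\eta w/\eps+c\eps$, and $u$ reaches $u_0$ after a further time $O(\eps\eta^{-1}\ln(1/\eps))=o(\eta)$.

At that moment $q=1+O(\eta)$, so $q\ge(1+u_0)/2$ for a fixed time. During this time $\dot u\le-cu/\eps+\delta\eps$, and $u$ falls to $O(\eps^2)$ within $O(\eps\ln(1/\eps))$. From then until the next firing $\dot v=-v$, so
\[
v=ae^{\tau-t}(1+O(\eta)).
\]
Up to time $3\tau$ we have $q\ge c$, which keeps $u=O(\eps^2)$. This proves (a).

\emph{Next firing.} Put $U=u/\eps$ and $V=v/(a\eps)=e^{R-t}(1+O(\eta))$. Equation~(\ref{model}) becomes
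\begin{equation}\label{U}
\dot U=U(1-u)(U-\theta-V)+\delta h(S)-\delta u .
\end{equation}
On $[3\tau,s]$ this gives $\dot U\le-\theta U/4+C\sqrt\eps$ for $U\le\theta/2$. Hence $U=O(\sqrt\eps)$ there, and (\ref{EG}) holds.

On $[s,s+B]$, $V$ is bounded. The angle $\psi=E+\arctan\eps^{-1/2}$ satisfies $\dot\psi=F(\psi,V,\delta h(S))+O(\sqrt\eps)$. Before $t^*$ this follows from (\ref{U}) and $u\le\sqrt\eps$. After $t^*$ it holds because $\psi\ge\pi/2-\sqrt\eps$. The integral of $|\delta h(S)-I_m|$ over this interval is $O(\eta)$, where $m$ counts the $s_j<t$. Gronwall's inequality gives (\ref{EG}).

Finally $E(s+B)\ge g_0-C_0\eta>0$, and $\dot\psi=1+O(\sqrt\eps)$ at $t^*$. \eop

Set $\lambda=C\eta$ with $C$ large enough. For $y\ge T_0$, an age of at least $B$ gives $G\ge g_0$. Together with (\ref{m1}), this yields
\begin{equation}\label{scale}
\begin{aligned}
G(y,\alpha)\ge-C_0\eta\ &\Longrightarrow\ G(y,(1+\lambda)\alpha)>C_0\eta,\\
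G(y,\alpha)\le C_0\eta\ &\Longrightarrow\ G(y,(1-\lambda)\alpha)<-C_0\eta .
\end{aligned}
\end{equation}
Both conclusions remain true if $y$ is multiplied by the same factor as $\alpha$.

\section{Center Nodes and Target Waves}

Assign integers $\omega_{ij}=-\omega_{ji}$ to the links, reading $\omega_{ij}$ on the step from $j$ to $i$. Their sum $\omega(\gamma)$ around an oriented loop $\gamma$ is its winding number, the net number of pulses that it carries. We call $\gamma$ a \emph{winding loop} if $\omega(\gamma)\ne0$, and we assume that one exists. The least number of links per pulse is
\[
L=\min_{\omega(\gamma)>0}\frac{|\gamma|}{\omega(\gamma)} .
\]

The $n$th firing of node $i$ is an \emph{event} $x=(i,n)$, $n\in\mathbb Z$. For every link, the events $(j,n)$ and $(i,n+\omega_{ij})$ are called adjacent. This is a covering graph, of the kind used for automata in Ref.~\cite{GLS}. Write $\sigma(i,n)=(i,n+1)$. For a \emph{timing} $t(x)$ of the events, put
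\[
G[t](x)=G\Big(t(x)-t(\sigma^{-1}x),\ \big(t(x)-t(x')\big)_{x'\text{ adjacent to }x}\Big).
\]
A timing $\xi$ has period $T>0$ if $\xi(i,n)=\xi_i+nT$. Its ages are $\alpha_{ij}=\xi_i-\xi_j+\omega_{ij}T$, and they sum to $\omega(\gamma)T$ around a loop. We say that $j$ \emph{drives} $i$ if $\alpha_{ij}>0$.

\begin{lemma}\label{back}
(a) If $G[t](x)>G[t'](x)$, then $t-t'$ is smaller at some predecessor of $x$ than at $x$. A predecessor is either $\sigma^{-1}x$ or an adjacent event $x'$ with $t(x')<t(x)$.

(b) If $\xi',\xi$ have periods $T',T$ and $G[\xi']>G[\xi]$ everywhere, then $T'\ge T$.
\end{lemma}

\pf (a) Otherwise the interval and all positive ages of $t$ at $x$ are at most those of $t'$, contrary to Lemma~\ref{mono}.

(b) If $T'<T$, then $\xi'-\xi\to+\infty$ as $n\to-\infty$. So $\xi'-\xi$ has a minimum on the set $\xi'\le0$, contrary to (a). \eop

We now define the predicted period by a formula of Collatz--Wielandt type (compare Ref.~\cite{GG}):
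\begin{equation}\label{CW}
T(\omega)=\max\big\{T\ge T_0:\ \text{some timing $\xi$ of period $T$ has }G[\xi]\le0\big\}.
\end{equation}
Such timings have all ages below $B$. Hence $T<NB$, and by compactness the maximum is attained if the set is nonempty. We call $\omega$ \emph{admissible} if $T(\omega)\ge T_0+2$.

\begin{theorem}\label{exist}
For every network and every admissible $\omega$, Eq.~(\ref{model}) has a periodic solution in which each node fires once per period. Its firing times form a timing $\xi$ with $|\alpha_{ij}|<B$ and $|G[\xi]|<C_0\eta$, and its period $T_\eps$ satisfies
\[
(1-\lambda)T_\eps\le T(\omega)\le(1+\lambda)T_\eps,\qquad \lambda=O(\eps^{1/3}).
\]
\end{theorem}

\pf We use Schauder's fixed point theorem. Put $T_1=NB+1$ and $X=1+N(B+T_1\max|\omega_{ij}|)$. The unknowns are $T\in[T_0,T_1]$, $\xi_i\in[0,X]$, $v_i^0\in[0,\eps^{3/4}]$ and pulse shapes $w_i:[0,T_1]\to[0,1]$. Each $w_i$ must satisfy (\ref{shape}) with $3\tau$ replaced by $T_1$, and its Lipschitz constant must not exceed the maximum of $|\dot u|$ in Eq.~(\ref{model}). These data form a compact convex set.

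Let $\bar\alpha_{ij}$ be $\alpha_{ij}$ truncated to $[-B,B]$. Start node $i$ at $(\sqrt\eps,v_i^0)$ and drive it on $[0,T]$ with
\[
S_i(t)=\sum_jM_{ij}\,w_j\big((t+\bar\alpha_{ij})\bmod T\big).
\]
Lemma~\ref{node} applies with $s_j=T-\bar\alpha_{ij}$. It gives a number $E_i=E(T)$ with $|E_i-G(T,(\bar\alpha_{ij})_j)|<C_0\eta$.

Stop the solution at $\min(T,t^*)$. The new $v_i^0$ is the final value of $v$, and the new $w_i$ is $u$, continued as a constant. The remaining unknowns are updated by
\[
\xi_i\mapsto\xi_i-E_i,\qquad T\mapsto T+\min_i\xi_i-\max_iE_i ,
\]
each truncated to its interval. By Lemma~\ref{node} the set is mapped into itself. The map is continuous, because the inputs vary continuously in $L^1$ and firing is transversal. Take a fixed point.

If $\xi_i>0$, then $E_i\le0$, and hence $\alpha_{ij}<B$ for all $j$. If this held at every node, the update would force $T=T_1$, whereas summing ages around a winding loop gives $T<NB$. Therefore $\min_i\xi_i=0$.

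Follow a path from any node to the first node where $\xi$ vanishes. At each step $\xi$ falls by at most $B+T_1\max|\omega_{ij}|$. So all $\xi_i<X$, and hence all $E_i\ge0$. It follows that $G[\xi]>-C_0\eta$, and (\ref{scale}) gives $G[(1+\lambda)\xi]>0$. By Lemma~\ref{back}(b),
\[
(1+\lambda)T\ge T(\omega)\ge T_0+2 .
\]
Since $\lambda T_0\to0$, we have $T>T_0+1$. The update of $T$ now forces $\max_iE_i\le0$.

Thus every $E_i=0$, and no age is truncated. Each node returns to its initial state exactly at time $T$, so the functions $u_i(t)=w_i((t-\xi_i)\bmod T)$, with the corresponding $v_i$, solve Eq.~(\ref{model}). Finally (\ref{scale}) gives $G[(1-\lambda)\xi]<0$, so $(1-\lambda)T\le T(\omega)$. \eop

The place of the shortest loop in this law is as follows.

\begin{corollary}\label{bounds}
If $Ld_k\ge T_0+2$, then $\omega$ is admissible. For admissible $\omega$, the number $T=T(\omega)$ satisfies
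\[
L\,D_k(T)\le T\le L\,D_1(T).
\]
\end{corollary}

\pf If $G[\xi]\le0$, all ages are at most $D_1(T)$. Summing around a loop gives the upper bound.

Conversely, let $T_0\le T'\le LD_k(T')$. The constraints $\xi_i-\xi_j\le D_k(T')-\omega_{ij}T'$ have no cycle of negative total weight, so they have a solution. That solution has $G[\xi]\le0$, whence $T(\omega)\ge T'$. This gives the first claim and, by continuity, the lower bound. \eop

Any loop with $L$ links per pulse, taken alone as a ring, has $T=LD_1(T)$. The ring period in Principle (ii) is therefore an upper bound for $T(\omega)$. The two bounds merge as $K\to0$, when a second input adds nothing to the first. The condition $Ld_k\ge T_0+2$ only asks for order $\ln(1/\eps)$ links per pulse. Loops of winding number zero may be arbitrarily short.

Now take a link $e$ that lies on a loop, and call its ends the \emph{center} $o$ and the \emph{driver} $o'$. Let $\omega^e$ equal $1$ on the step from $o'$ to $o$ and vanish on all other links. Then $L$ is the length of the shortest loop through $e$. We call the resulting solution a \emph{one-center oscillation}. Let $\dist(i)$ be the distance from $o$ to $i$ in $\Gamma-e$.

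\begin{corollary}\label{target}
In a one-center oscillation $o'$ drives $o$, and
\[
\frac{D_k(T_\eps)}{1+\lambda}\,\dist(i)\le\xi_i-\xi_o\le\frac{D_1(T_\eps)}{1-\lambda}\,\dist(i).
\]
\end{corollary}

\pf By (\ref{scale}), every age is at most $D_1/(1-\lambda)$, which gives the upper bound. Also, the largest age at each node is at least $D_k/(1+\lambda)$.

The events with a given $n$ form a copy of $\Gamma-e$, and consecutive copies are joined only by $(o',n)\sim(o,n+1)$. Follow the oldest input backward from $(i,0)$. The times decrease to $-\infty$ and no event is repeated. The chain must therefore run inside its copy to $(o,0)$ and then step to $(o',-1)$. \eop

\section{Skeletons and Oscillation Control}

We next show that these oscillations survive perturbations, and we determine which removals of nodes destroy them. The difficulty is that small errors accumulate over infinite time and could push two pulses together. We exclude this with a barrier argument modeled on the doubling of variables for Hamilton--Jacobi equations~\cite{CL}.

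\begin{theorem}\label{control}
There is a constant $c_0>0$ with the following property. Let $\omega$ be admissible and let $Z$ be a set of nodes, possibly empty. Suppose that $\Gamma$ and all components of $\Gamma-Z$ have diameter at most $\ell$, where
\begin{equation}\label{diam}
\ell\le c_0\,\eps^{-1/3}\,[T(\omega)-T_0].
\end{equation}
Start a solution at time $0$ sufficiently near the orbit of Theorem~\ref{exist}. Remove $Z$ at any time $t_0\ge0$ at which $u_i<\sqrt\eps$ for all $i\in Z$. Then for every component $H$ of $\Gamma-Z$:

(a) if $H$ has no winding loop, it converges to the rest state;

(b) otherwise all its nodes fire forever, and every limit point of $t(i,n)/n$ as $n\to\infty$ equals $T(\omega|_H)(1+O(\eta))$. Moreover $T(\omega|_H)\ge T(\omega)$.
\end{theorem}

\pf Let $\xi$ be the timing of the periodic orbit. Let $t$ be the actual timing, with $t=+\infty$ for events that never occur. Put $W=\lfloor c_1/\eta\rfloor$, with $c_1$ so small that $c/W>2C_0\eta$ for the constant $c$ of (\ref{m2}). Put
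\[
\rho(m)=mT_0+\frac{m(m-1)}{2W}.
\]
We claim that every event $x$ that occurs satisfies:

(A) $|G[t](x)|<C_0\eta$;

(B) each adjacent event occurs before $t(x)+B$, unless its node is removed first;

(C) $t(x)-t(\sigma^{-m}x)\ge\rho(m)$ for $1\le m\le W$.

\noindent The periodic orbit satisfies all three strictly, since $T_\eps>T_0+1$. A sufficiently close solution, continued backward, follows the orbit on $[-2T_\eps,0]$. We give the still earlier events their periodic times. Only finitely many inequalities are perturbed, so (A)--(C) hold up to time $0$. We proceed by induction in time.

\emph{Step 1: (A) and (B) cannot fail before (C).} Let $\sigma^{-1}x$ occur at time $p$. By (B), the corresponding firings of the remaining neighbors lie within $B$ of $p$. By (C) with $m=1$, their next firings come no earlier than $p+T_0-B$. Lemma~\ref{node}(a) gives the shapes of these pulses. A removed node contributes zero, and no pulse is cut off during its plateau. So Lemma~\ref{node}(b) applies to $x$ and gives (A) and (B).

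Now suppose that (C) first fails at $x$. Choose $m\le W$ to maximize the deficit $\rho(m)-t(x)+t(\sigma^{-m}x)>0$, and write $\bar x=\sigma^{-m}x$.

\emph{Step 2: $m<W$ is impossible.} Put $y=\rho(m)-\rho(m-1)$, so that $T_0\le y<y+1/W\le T_0+1$. Property (C) at $\sigma^{-1}x$, with $m-1$, gives
\[
t(x)-t(\sigma^{-1}x)<y .
\]
Comparing the deficits for $m$ and $m+1$ gives
\[
t(\bar x)-t(\sigma^{-1}\bar x)\ge y+1/W .
\]
If $x'$ is adjacent to $x$ and earlier, then (C) at $x'$ gives $t(x)-t(x')<t(\bar x)-t(\sigma^{-m}x')$. Thus the positive ages $\alpha$ at $x$ are at most the corresponding ages at $\bar x$. By (A) and (\ref{m2}),
\[
-C_0\eta<G(y,\alpha)\le G(y+1/W,\alpha)-c/W\le G[t](\bar x)-c/W<-C_0\eta ,
\]
a contradiction.

\emph{Step 3: $m=W$ is impossible.} Take $c_0$ so small that (\ref{diam}) gives $8B\ell\le W[T(\omega)-T_0]$. By (\ref{scale}), $G[(1-\lambda)\xi]<-C_0\eta$. Hence Lemma~\ref{back}(a) produces a chain of predecessors from $x$ along which $t-(1-\lambda)\xi$ decreases. Along this chain $\xi\to-\infty$, and $\xi$ falls by at most $T_\eps$ per step.

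Stop at the first event $x'$ with $\xi(x')\le\xi(\bar x)+B\ell+T_\eps$. Every event of the stopped chain has $\xi>\xi(\bar x)+B\ell$, and
\begin{equation}\label{chain}
t(x)-t(x')\ge(1-\lambda)\big[(W-1)T_\eps-B\ell\big].
\end{equation}

Let $x''$ be an event of this chain. Suppose that its node is joined to that of $x$ by a path of length at most $\ell$, no node of which is removed before $t(x'')+B\ell$. Then
\begin{equation}\label{path}
t(\bar x)\le t(x'')+B\ell .
\end{equation}
This is trivial if the right side is at least $t(x)$. Otherwise lift the path to events, starting at $x''$. It ends at the node of $x$, in an event with $\xi>\xi(\bar x)$, hence later than $\bar x$. By (B) that event has occurred by time $t(x'')+B\ell$.

We deduce that $t(\bar x)\le t(x')+3B\ell$. If $Z$ is empty or $t(x')+B\ell<t_0$, use (\ref{path}) with $x''=x'$. So assume $t_0\le t(x')+B\ell$. If $t(x)\le t_0$ there is nothing to prove. Otherwise the node of $x$ lies in a component $H$. If the chain stays in $H$, use (\ref{path}) with $x''=x'$ again. If not, let $x''$ be its last event before it first leaves $H$. This event is adjacent to a firing in $Z$, so $t(x'')\le t_0+B$, and (\ref{path}) gives the bound.

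Combining this with (\ref{chain}) and $T(\omega)\ge T_0+2$, we get
\[
t(x)-t(\bar x)\ge WT(\omega)(1-C\eta)-4B\ell\ge W(T_0+\tfrac12)\ge\rho(W).
\]
So there is no deficit, and (A)--(C) hold for all time.

\emph{Step 4: the outcome.} If $H$ has no winding loop, its events split into finite copies of $H$. By (A), every firing needs an earlier adjacent firing. The first firing in a copy must therefore be triggered from $Z$, so copies with large $n$ never fire. Afterwards $u=O(\eps^{3/2})$ on $H$, by Lemma~\ref{node}. Equation~(\ref{U}) then shows that $U_{\max}=\max_HU_i$ satisfies $\dot U_{\max}\le-(\theta/4-C\eps)U_{\max}$. This proves (a).

If $H$ has a winding loop, (B) carries the firing around it indefinitely and to every node of $H$. Restricting a timing to $H$ can only lower $G$, so $T(\omega|_H)\ge T(\omega)$. Let $\xi^H$ be the timing given by Theorem~\ref{exist} for $H$. For $n$ at least some $n_0$, no input comes from $Z$, and
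\[
G[(1-\lambda)\xi^H]<G[t]<G[(1+\lambda)\xi^H].
\]
Apply Lemma~\ref{back}(a) repeatedly to either inequality, until the chain enters the finite layer of events just below $n_0$. It follows that $t-(1-\lambda)\xi^H$ is bounded below and $t-(1+\lambda)\xi^H$ is bounded above for $n\ge n_0$. This proves (b). \eop

Thus, under (\ref{diam}), \emph{a set of nodes suppresses the oscillation if and only if it meets every winding loop}. For a one-center oscillation either $o$ or $o'$ suffices. These are the paired key nodes observed in Ref.~\cite{Liao}. When a removal does not suppress the oscillation, Eq.~(\ref{CW}) predicts the new period, and it cannot be smaller than the old one beyond the error $O(\eta)$.

We can also identify the source. Orient the links by the driving relation, and call a strongly connected component with no incoming driving link a \emph{skeleton} $\Sigma$. Every node has a driver, so $\Sigma$ contains a driving loop, whose winding number is positive. Restricting $\xi$ to $\Sigma$ does not change $G[\xi]$. Hence (\ref{scale}) and Lemma~\ref{back}(b) give
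\[
T(\omega|_\Sigma)=T_\eps(1+O(\eta)).
\]
If the driving links of $\Sigma$ form a single loop $\gamma$, each of its nodes has one input. Then $T_\eps=(|\gamma|/\omega(\gamma))D_1(T_\eps)(1+O(\eta))$, which is the ring law. When fronts merge inside the skeleton, the ring law can be false.

\begin{theorem}\label{counter}
Let $\kappa=(2d_1+d_2)/3d_1<1$; for the parameters of Sec.~II, $\kappa\approx0.945$. For every small $\eps$ there is a 3-regular network with a one-center oscillation such that, up to factors $1+O(\eta)$:

(a) the period is $\kappa$ times the ring period of the shortest loop through $o$ and $o'$, and $\xi_{o'}-\xi_o=\kappa d_1\dist(o')$;

(b) that loop is not a driving loop;

(c) removing any of its nodes other than $o,o'$ leaves the period unchanged, whereas removing a suitable node outside it multiplies the period by $1/\kappa$.
\end{theorem}

\pf Join $o$ to $o'$ by the link $e$ and by two branches. The first is a plain path of $3n$ links. The second is a chain of $n$ diamonds, each consisting of two parallel paths of two links. Single links join consecutive diamonds, and join the two ends of the chain to $o$ and $o'$. To each node of degree two attach, by one link, a copy of the complete graph $K_4$ with one link subdivided. The network is 3-regular. The plain loop has $3n+1$ links, and the other loops through $e$ have $3n+2$. Take $n$ large, depending on $\eps$.

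Suppose $G[\xi]\le0$. Where the two paths of a diamond merge, at least one of the two ages is at most $D_2(T)$. All other ages are at most $D_1(T)$. Summing through the diamonds gives $T\le T^*$, where $T^*$ solves
\[
T^*=(2n+2)D_1(T^*)+nD_2(T^*).
\]
Conversely, put $\xi_o=0$ and use exactly these ages along the chain and on $e$. Give the $j$th node of the plain path the time $\min(jD_1,\xi_{o'})$, and give each attached block the time of its attachment node. For large $n$ we have $(3n-1)D_1\ge\xi_{o'}$, so $o'$ receives no input from the plain path. Hence $G[\xi]\le0$, and $T(\omega^e)=T^*$.

As $n\to\infty$, $T^*/n\to2d_1+d_2$, while the ring period divided by $n$ tends to $3d_1$. Since $\xi_{o'}-\xi_o=T_\eps-O(1)$ in the periodic solution, (a) follows.

An attached block never drives its attachment node, because its earliest event needs an outside input. If the plain loop were a driving loop, each of its $3n-1$ interior nodes would therefore have a single input. This would give $T_\eps\ge(3n-1)d_1/(1+\lambda)$, contrary to (a). This proves (b).

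Deleting an interior node of the plain path does not affect the computation of $T^*$. Deleting the first node of the diamond chain leaves a ring of $3n+1$ nodes with dead ends. There $T(\omega^e|_H)$ is the ring period, as one sees by making $\xi$ constant on each dead end. All diameters are $O(n)$, so Theorem~\ref{control} gives (c). \eop

\section{Random Networks with Different Sizes and Degrees}

Let $\Gamma$ be a uniformly random $k$-regular network with $k\ge3$. Fix a small $\eps$, let $N\to\infty$, and put $\Lambda=\log_{k-1}N$. We write ``w.h.p.'' for ``with probability tending to one.''

We use two known facts. A property that holds w.h.p.\ for a uniform random pairing of the $kN$ half-links also holds w.h.p.\ for $\Gamma$~\cite{Bollobas}. Also, $\Gamma$ is w.h.p.\ connected with diameter $(1+o(1))\Lambda$~\cite{BF}.

\begin{theorem}\label{random}
Let $e$ be a uniformly chosen oriented link and let $0<\zeta<\frac14$. Then $L/\Lambda\to1$ in probability. W.h.p.\ $\omega^e$ is admissible, satisfies (\ref{diam}) with $Z$ empty, and has
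\[
T_\eps=d_1L\,(1+O(\eta)).
\]
Moreover, there is a constant $C_\zeta$ such that w.h.p.\ all nodes with $\dist(i)\le(1-\zeta)\Lambda$ satisfy
\[
|\xi_i-\xi_o-d_1\dist(i)|\le C\eta\,\dist(i)+C_\zeta .
\]
\end{theorem}

\pf We reveal the pairing one link at a time. Call a revealed link \emph{closing} if it leads to a node already seen. The other links form a tree. A path in this tree can be specified in advance by its sequence of half-link labels, and its nodes are then recognized as soon as they are seen.

Suppose that $O(N^\beta)$ links are revealed, with $\beta<1$, and fix such a path of length $O(\Lambda)$. A link revealed from a node of the path is closing with conditional probability $O(N^{\beta-1})$. Any other link hits the path with conditional probability $O(\Lambda/N)$. These probabilities sum to at most $\nu=C\Lambda N^{\beta-1}$. By iteration,
\begin{equation}\label{closing}
\Pr\{\text{at least $m$ closing links touch the path}\}\le\nu^m .
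\end{equation}

\emph{Upper bound on $L$.} Explore breadth first from both ends of $e$ to depth $n=\lceil(\frac12+\zeta)\Lambda\rceil$. By (\ref{closing}) with $m=1$ and Markov's inequality, w.h.p.\ at least half of the $(k-1)^n$ paths from each end are untouched. Each side then has at least $N^{1/2+\zeta}/2$ unpaired half-links. The probability that no link joins these two sets is at most $\exp(-cN^{2\zeta})$. So w.h.p.\ $L\le2n+2$.

\emph{A single wave.} In $\Gamma-e$ put $A_o=0$. For the other nodes, in order of firing, let $A_i$ be the first time $t$ with $G(\infty,(t-A_j)_j)=0$, where $j$ runs over the neighbors of $i$. Clearly $A_i\le d_1\dist(i)$.

In a new exploration, reveal the links of each node when it fires, leaving out the half-link of $e$ at $o$. The next node to fire is always determined by the revealed links. Stop after $\lceil N^{1-\zeta}\rceil$ firings. With probability $1-O(N^{-\zeta})$ the omitted half-link has not been hit, so $o'$ has not fired.

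There are at most $kN^2$ label sequences of length $\lceil\Lambda\rceil$. Apply (\ref{closing}) with $m=\lceil3/\zeta\rceil$. W.h.p.\ every tree path from $o$ of at most that length is touched by fewer than $m$ closing links. An untouched node has only one input, so it fires exactly $d_1$ after its parent. Hence every fired node has
\[
A_i\ge d_1\big[\min(\dist(i),\Lambda)-2m\big].
\]
A ball of radius $r$ has $O((k-1)^r)$ nodes, so some fired node has $\dist\ge(1-\zeta)\Lambda-C$. All unfired nodes fire later. Therefore, for all $i$,
\begin{equation}\label{A}
A_i\ge d_1\min\{\dist(i),(1-\zeta)\Lambda\}-C_\zeta,\qquad A_{o'}\ge d_1(1-\zeta)\Lambda-C_\zeta .
\end{equation}
Since $A_{o'}\le d_1(L-1)$ and $\zeta$ is arbitrary, $L/\Lambda\to1$. Corollary~\ref{bounds} now gives admissibility and (\ref{diam}).

\emph{Comparison with the periodic solution.} Suppose that $\xi_i-(1-\lambda)A_i$ is minimal at some $i\ne o$. Then each age of $\xi$ at $i$ along a link of $\Gamma-e$ is at most $1-\lambda$ times the corresponding age of $A$. By Corollary~\ref{target}, the link $e$ gives no input to $o'$. So (\ref{scale}) gives $G[\xi]<-C_0\eta$ at $i$, contrary to Theorem~\ref{exist}. Hence
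\[
\xi_i-\xi_o\ge(1-\lambda)A_i\quad\text{for all }i .
\]
Together with (\ref{A}), this gives the lower bound on firing times. It also gives the lower bound on $T_\eps>\xi_{o'}-\xi_o$, on taking $\zeta\le\eta$. The upper bounds follow from Corollaries~\ref{bounds} and~\ref{target}, since $D_1(T_\eps)\to d_1$. \eop

Both principles are therefore asymptotically correct for these one-center oscillations, because a wave in a sparse random network meets few mergers on its way.

\section{Extensions}

Having few centers is not a general property of the oscillations of a large network.

\begin{theorem}\label{many}
In the setting of Sec.~V, w.h.p.\ Eq.~(\ref{model}) has a family of at least $\exp(N^{1-C\eta})$ distinct periodic orbits that persist in the sense of Theorem~\ref{control} with $Z$ empty. For all but a vanishing fraction of them, no set of fewer than $N^{1-C\eta}$ nodes meets every winding loop.
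\end{theorem}

\pf Put $n=\lceil C'\eta\Lambda\rceil$. The expected number of links on loops shorter than $n$ is $O((k-1)^n)=o(N)$. Fix a spanning tree, which omits at least $N/2$ links. Among these choose greedily a set $Y$ of links that lie on no such short loop and are at mutual distance at least $n$. W.h.p.\ $|Y|\ge cN^{1-C'\eta}$.

Orient the links of $Y$ and take any nonzero $\omega\in\{0,1\}^Y$, extended by zero. A loop with $j$ links in $Y$ has length at least $jn$, so $L\ge n$. By Corollary~\ref{bounds}, $\omega$ is admissible and $T(\omega)\ge nd_k$. For a large constant $C'$ this gives (\ref{diam}). Different $\omega$ have different winding numbers, because they vanish on the tree. They give different orbits, because $|\alpha_{ij}|<B<T_\eps/2$ allows the winding numbers to be read from the firing times.

Removing $s$ nodes lowers the dimension of the cycle space by at most $ks$. The vectors in $\mathbb R^Y$ that vanish on all remaining loops thus form a subspace of dimension at most $ks$. Such a subspace contains at most $2^{ks}$ points of $\{0,1\}^Y$. So at most $(2^kN)^s$ of our assignments lose all their winding loops under some removal of $s$ nodes. This is $o(2^{|Y|})$ for $s\le c|Y|/\ln N$. \eop

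Large numbers of coexisting oscillations were observed numerically in Ref.~\cite{Mi}. Theorem~\ref{many} counts orbits and says nothing about the sizes of their basins, so it is compatible with the statistics of Ref.~\cite{Liao}.

The proofs use little about $f$ and $h$. All results hold for any strictly increasing Lipschitz $h$ with $h(0)=0$ and $h(k)<1$. Likewise $f$ may be any nondecreasing Lipschitz function that vanishes on $[0,\frac13]$ and has $f(1)=1$.

\section{Conclusions}

In this paper we have derived the period, the wave pattern and the key nodes of self-sustained oscillations from the differential equations of an excitable network. The period is given by Eq.~(\ref{CW}) on any network of bounded degree. The sets of nodes that suppress an oscillation are those that meet all its winding loops. The shortest-path and shortest-loop principles give upper bounds on the firing times and the period. They are asymptotically exact for one-center oscillations of random regular networks, and they can fail by a fixed factor when wave fronts merge repeatedly.

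The theorems require small $\eps$, and we have not shown that the value $\eps=0.04$ used in simulations lies in their range. Nearby solutions are proved to keep their winding numbers and, up to $O(\eta)$, their mean period. Their convergence to a single periodic orbit is not proved. The basins reached from random initial conditions, diffusive coupling and FitzHugh--Nagumo nodes are left for future work.

\end{document}
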